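# A non-Polish countable dense homogeneous vector space in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that every infinite-dimensional separable Banach space has a dense hyperplane $H$ that is countable dense homogeneous. This answers a question of Dobrowolski, Krupski and Marciszewski. Moreover, $H^\kappa$ is countable dense homogeneous exactly when $\kappa<\mathfrak p$. The same proof gives a zero-dimensional non-Polish Baire group that is countable dense homogeneous, answering a question of Agostini, Medini and Zdomskyy.

## 1. Introduction

A separable space $X$ is *countable dense homogeneous* (CDH) if for all countable dense $D,D'\subseteq X$ some homeomorphism of $X$ maps $D$ onto $D'$. Separable Banach spaces are CDH, whereas their non-closed Borel linear subspaces are not [HZ]. We answer the following questions affirmatively.

**Question A** ([DKM, Question 1.2], repeated as [AMZ, Question 1.1]). Does there exist in ZFC a CDH topological vector space that is not Polish?

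**Question B** ([AMZ, Question 3.5]). Does there exist in ZFC a separable metrizable Baire CDH group that is not Polish?

### Previous results

The known examples for Question A require additional hypotheses.

- If $\omega_1<\mathfrak p$, where $\mathfrak p$ is the pseudointersection number, then $\mathbb R^{\omega_1}$ is CDH (Steprāns and Zhou [SZ]; see also [H, MS]).
- If $X$ is countable with one non-isolated point, then $C_p(X)$ is CDH exactly when the neighborhood filter of that point is a non-meager P-filter (Hernández-Gutiérrez [H]).

Non-meager P-filters are themselves examples for Question B [HH, KMZ], but their existence in ZFC is a long-standing open problem.

In ZFC, non-Polish CDH sets of reals were constructed in [FHM], and Baire ones in [HHM]. The closest ZFC result is the non-Polish CDH group of Agostini, Medini and Zdomskyy [AMZ]. That group is meager, whereas every CDH topological vector space is Baire [DKM].

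### New results

Throughout, $\mathbb K$ is either $\mathbb R$ or the field $\mathbb Q_2$ of 2-adic numbers. The latter is needed only for the zero-dimensional example. All results are proved in ZFC.

**Theorem 1.** *Let $V$ be a separable Banach space over $\mathbb K$, and let $V_0$ be a closed linear subspace of infinite codimension. There is a dense linear subspace $H$, with $V=H\oplus V_0$ algebraically, that has the following property. If $\kappa\ge1$ is a cardinal and $G_\xi$ $(\xi<\kappa)$ are additive subgroups of $V$ containing $H$, then*
$$\prod_{\xi<\kappa}G_\xi\ \text{ is CDH}\iff\kappa<\mathfrak p.$$

The new implication is $\Leftarrow$. The other holds because no product of at least $\mathfrak p$ separable metrizable spaces, each with more than one point, is CDH [MS, Theorem 8.1].

**Corollary 2.**

1. *Every infinite-dimensional separable real Banach space has a dense hyperplane that is CDH and not Polish.*
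2. *There is a zero-dimensional separable metrizable group that is Baire, CDH and not Polish.*
3. *Every separable real normed space is linearly isometric to a closed subspace of a CDH normed space.*
4. *Every separable metrizable space is homeomorphic to a closed subset of a CDH dense linear subspace of $\ell_2$.*
5. *There are $2^{\mathfrak c}$ pairwise non-homeomorphic CDH dense linear subspaces of $\ell_2$.*

Applying (4) to the rationals gives a CDH pre-Hilbert space that is not hereditarily Baire. The example of a CDH vector space that is not hereditarily Baire in [DKM] is non-metrizable and requires $\omega_1<\mathfrak p$.

### Method

Our starting point is Medini's paper [M], which builds on [KMZ]. There, countable dense homogeneity of a product of filters is studied through the *Miller property*: every countable crowded set has a crowded subset with compact closure. The key lemma [M, Lemma 4.1] produces such a subset in fewer than $\mathfrak p$ coordinates at once. It uses a $\sigma$-centered poset of finite trees, in which each coordinate constrains only the levels added after that coordinate becomes active.

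We apply this idea to the countable set $D'-D$. We look for a curve that passes through $D'-D$ at a dense set of parameters and stays inside the group. On compact parameter sets, such a curve gives a subset of $D'-D$ with compact closure, as in the Miller property. A suitable curve also gives a homeomorphism taking $D$ onto $D'$ (Section 3). We cannot ask for the full Miller property, which fails in any space containing a closed copy of the rationals.

An adaptation of Medini's poset produces $\mathfrak c$ analytic candidates for each curve (Section 4). The additional ingredient is that rings of convergent power series are Noetherian. This lets us choose a candidate whose new values are linearly independent of all earlier choices (Section 5), and it replaces any set-theoretic hypothesis.

Back-and-forth interpolation by analytic functions goes back to Franklin [F], and shears were used to move countable sets by Rosay and Rudin [RR]. Preserving a subgroup by controlling $h(x)-x$ is a device used in [HH, H].

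## 2. Analytic preliminaries

Banach spaces over $\mathbb Q_2$ are assumed ultrametric. Over either field, the Hahn–Banach theorem holds, finite-dimensional subspaces are closed, and weakly bounded sets are bounded (see [S] for $\mathbb Q_2$).

Fix $V$ and $V_0$ as in Theorem 1. Let $Y=V/V_0$, with quotient map $q:V\to Y$. Since $Y$ is separable, we can fix continuous linear functionals $\varphi_i$ $(i\in\omega)$ that separate the points of $Y$ and satisfy $|\varphi_i(y)|\le\|y\|$.

A map from an open subset of $\mathbb K^r$ to a Banach space is *analytic* if it is locally the sum of an absolutely convergent power series. The ring $\mathcal O$ of convergent power series in $r$ variables over $\mathbb K$ is a Noetherian local ring [GR, Chapter I]. If $\mathfrak m$ is its maximal ideal, Krull's intersection theorem gives $I=\bigcap_k(I+\mathfrak m^k)$ for every ideal $I$.

**Lemma 3.** *Let $\Phi:\mathbb K^r\to Y$ be analytic, let $(\theta_\nu)_{\nu\ge1}$ converge in $\mathbb K^r$, and suppose that $y_\nu=\Phi(\theta_\nu)\ne0$ for all $\nu$. Then, for some $i$, the ratio $|\varphi_i(y_\nu)|/\|y_\nu\|$ does not tend to $0$.*

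*Proof.* We may assume that $\theta_\nu\to0$. Let $I\subseteq\mathcal O$ be the ideal generated by the germs of all $\varphi_i\circ\Phi$. For some $N$, it is generated by those with $i\le N$. Put $\mu_\nu=\max_{i\le N}|\varphi_i(y_\nu)|$.

We claim that $\varphi\circ\Phi\in I$ for every $\varphi\in Y^*$. Given $k$, the Taylor coefficients of $\Phi$ of degree less than $k$ span a finite-dimensional space $Z$. The $\varphi_i$ separate the points of $Z$, so $\varphi$ agrees on $Z$ with a finite linear combination of them. Hence $\varphi\circ\Phi\in I+\mathfrak m^k$. The claim follows from Krull's theorem.

Consequently, for each $\varphi\in Y^*$ there is a constant $C_\varphi$ such that $|\varphi(y_\nu)|\le C_\varphi\mu_\nu$ for all large $\nu$. Choose $\lambda_\nu\in\mathbb K$ with
$$\tfrac12\le|\lambda_\nu|\,\bigl(\mu_\nu+\|y_\nu\|/\nu\bigr)\le1.$$
The sequence $(\lambda_\nu y_\nu)$ is weakly bounded, hence bounded. If the lemma failed, then $\mu_\nu/\|y_\nu\|\to0$, and the left inequality would give $\|\lambda_\nu y_\nu\|\to\infty$. ∎

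**Lemma 4.** *There are a separable Banach space $\mathcal A$ of analytic maps $\mathbb K\to V$ and a continuous nowhere zero function $w:\mathbb K\to\mathbb K$ such that:*

- **(A1)** *$\|F(t)\|\le\|F\|$ and $\|F(t)-F(t')\|\le\|F\|\,|t-t'|$ for all $F\in\mathcal A$ and $t,t'\in\mathbb K$.*
- **(A2)** *For every scalar polynomial $P$, the map $v\mapsto wPv$ is a bounded operator from $V$ to $\mathcal A$.*

*Proof.* Suppose $\mathbb K=\mathbb R$. The smooth maps $F:\mathbb R\to V$ with
$$\|F\|=\sup_{k\ge0,\ t\in\mathbb R}\|F^{(k)}(t)\|/k!<\infty$$
form a Banach space. They satisfy (A1) and are analytic by Taylor's formula. Let $w(t)=e^{-t^2}$. Each $wP$ is bounded on the strip $|\operatorname{Im}z|\le1$, so Cauchy's estimates give $\|wPv\|\le C_P\|v\|$. Let $\mathcal A$ be the closed linear span of the maps $wPv$.

Suppose $\mathbb K=\mathbb Q_2$. List the cosets of $\mathbb Z_2$ as $a_j+\mathbb Z_2$ $(j\in\omega)$. Let $\mathcal A$ consist of the maps
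$$F(a_j+s)=\sum_k s^kv_{j,k}\qquad(s\in\mathbb Z_2),$$
where $(v_{j,k})\in c_0(\omega\times\omega,V)$, and put $\|F\|=\sup\|v_{j,k}\|$. These maps are analytic. The ultrametric inequality gives (A1), since points of different cosets have distance greater than $1$. Let $w$ take a constant value $w_j$ on $a_j+\mathbb Z_2$, where $0<|w_j|\le2^{-j}(1+|a_j|)^{-j}$. For $j\ge r$, the coefficients of $w_j(a_j+s)^r$ have absolute value at most $2^{-j}$. This gives (A2). ∎

## 3. From curves to homeomorphisms

Fix a nonzero functional $\ell_0\in V^*$ with $|\ell_0(v)|\le\|v\|$. For $\kappa\ge1$, give $V^\kappa$ and $\mathcal A^\kappa$ the product topologies, and put $\ell(x)=\ell_0(x_0)$ for $x\in V^\kappa$. Regard $F=(F_\xi)\in\mathcal A^\kappa$ as a curve in $V^\kappa$, and define
$$h_F(x)=x+F(\ell(x)).$$

Suppose that $\|F_0\|\le1/2$. By (A1) and the contraction principle, $f(t)=t+\ell_0(F_0(t))$ is a homeomorphism of $\mathbb K$. We have
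$$\ell\circ h_F=f\circ\ell.\tag{1}$$
It follows that $h_F$ is a homeomorphism of $V^\kappa$, with inverse $y\mapsto y-F(f^{-1}(\ell(y)))$.

A *task* is a triple $(\kappa,D,D')$ such that $1\le\kappa<\mathfrak p$, the sets $D,D'$ are countable and dense in $V^\kappa$, and $\ell$ is injective on each of them. A *solution* of the task is an $F\in\mathcal A^\kappa$ with $\|F_0\|\le1/2$ and $h_F[D]=D'$. The *free values* of a solution are the members of the indexed family
$$\bigl(F_\xi(t):\ \xi<\kappa,\ t\in\mathbb K\setminus\ell[D]\bigr).$$

**Proposition 5.** *Let $H$ be a dense linear subspace of $V$. Suppose that every task has a solution whose free values all lie in $H$. If $1\le\kappa<\mathfrak p$ and $G_\xi\supseteq H$ are subgroups of $V$, then $G=\prod_{\xi<\kappa}G_\xi$ is CDH.*

*Proof.* Since $\kappa\le\mathfrak c$, the group $G$ is separable by the Hewitt–Marczewski–Pondiczery theorem. Let $D,D'$ be countable and dense in $G$, hence in $V^\kappa$.

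We first arrange that $\ell$ is injective on $D\cup D'$. Choose $u\in H^\kappa$ with $\ell(u)=1$, and put $\rho(x)=x-\ell(x)u$. For $g$ in the Banach space $C_b$ of bounded continuous functions $V^\kappa\to\mathbb K$, let
$$k_g(x)=x+g(\rho(x))u.$$
Since $\rho\circ k_g=\rho$, this is a homeomorphism with inverse $k_{-g}$. It preserves $G$, because $\mathbb Ku\subseteq G$.

For distinct $x,y\in D\cup D'$, consider the set of $g$ with $\ell(k_g(x))=\ell(k_g(y))$. If $\rho(x)=\rho(y)$, then $\ell(x)\ne\ell(y)$ and this set is empty. Otherwise it is a closed affine hyperplane of $C_b$. By Baire's theorem, some $g$ avoids all these sets. After applying $k_g$, we may assume that $(\kappa,D,D')$ is a task.

Take a solution $F$ whose free values lie in $H$. If $t\notin\ell[D]$, then $F(t)\in H^\kappa\subseteq G$. If $t=\ell(d)$ with $d\in D$, then
$$F(t)=h_F(d)-d\in D'-D\subseteq G.$$
Thus $h_F(x)-x\in G$ for every $x\in V^\kappa$. Hence $x\in G$ if and only if $h_F(x)\in G$, and $h_F$ restricts to the required homeomorphism of $G$. ∎

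## 4. A tree of solutions

Fix a task $(\kappa,D,D')$ and put $T=\ell[D]$.

Let $n\ge1$ and let $\Xi\subseteq\kappa$ be finite. An *$(n,\Xi)$-test* is a linear map $\Lambda:\mathcal A^\kappa\to Y$ of the form
$$\Lambda(F)=\sum_{j=1}^k b_j\,q(F_{\xi_j}(t_j)),$$
where

- $1\le k\le n$, $b_j\in\mathbb K\setminus\{0\}$ and $\xi_j\in\Xi$;
- $t_j\in\mathbb K\setminus T$ and $|t_j|\le n$;
- $|t_i-t_j|\ge1/n$ whenever $i\ne j$ and $\xi_i=\xi_j$.

Call $F,F'\in\mathcal A^\kappa$ *$(n,\Xi)$-apart* if, for every $(n,\Xi)$-test $\Lambda$, the vector $y=\Lambda(F-F')$ satisfies
$$y\ne0\qquad\text{and}\qquad|\varphi_i(y)|\le\|y\|/n\quad\text{for all }i<n.$$
If $n\le n'$ and $\Xi\subseteq\Xi'$, then every $(n,\Xi)$-test is an $(n',\Xi')$-test, and $(n',\Xi')$-apartness implies $(n,\Xi)$-apartness.

**Proposition 6.** *There are solutions $F^z$ $(z\in2^\omega)$ with the following property. For all $n\ge1$ and finite $\Xi\subseteq\kappa$, there is $m$ such that $F^z$ and $F^{z'}$ are $(n,\Xi)$-apart whenever $z\ne z'$ and $z{\restriction}m=z'{\restriction}m$.*

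We first describe the approximations used in the proof. For a finite partial function $\sigma$ from $D$ to $D'$, put
$$\mathcal A_\sigma=\{F\in\mathcal A^\kappa:\ F(\ell(d))=\sigma(d)-d\text{ for all }d\in\operatorname{dom}\sigma\}.$$
Thus $F\in\mathcal A_\sigma$ means that $h_F$ extends $\sigma$. When nonempty, $\mathcal A_\sigma$ is a product of $\kappa\le\mathfrak c$ closed affine subspaces of $\mathcal A$, so it is separable.

A *box* is a pair $(\sigma,B)$ such that

- $B\subseteq\mathcal A_\sigma$ is a product of closed subsets of $\mathcal A$;
- the interior $B^\circ$ of $B$ relative to $\mathcal A_\sigma$ is nonempty;
- $\|F_0\|\le1/2$ for all $F\in B$.

For example, $(\varnothing,\{F:\|F_0\|\le1/2\})$ is a box. A box $(\sigma',B')$ *refines* $(\sigma,B)$ if $\sigma'\supseteq\sigma$ and $B'\subseteq B$. Two boxes are $(n,\Xi)$-apart if each curve in one is $(n,\Xi)$-apart from each curve in the other.

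Suppose that $\sigma'\supseteq\sigma$ and $F\in B^\circ\cap\mathcal A_{\sigma'}$. For finite $\Xi\subseteq\kappa$ and $\varepsilon>0$, the pair
$$\bigl(\sigma',\ \{F'\in B\cap\mathcal A_{\sigma'}:\|F'_\xi-F_\xi\|\le\varepsilon\text{ for all }\xi\in\Xi\}\bigr)\tag{2}$$
is a box refining $(\sigma,B)$.

**Lemma 7.** *Let $(\sigma,B)$ be a box.*

- **(a)** *For each $d\in D$, some refinement $(\sigma',B')$ has $d\in\operatorname{dom}\sigma'$.*
- **(b)** *For each $e\in D'$, some refinement $(\sigma',B')$ has $e\in\operatorname{ran}\sigma'$.*
- **(c)** *For all $n\ge1$ and finite $\Xi\subseteq\kappa$, there are two refinements that are $(n,\Xi)$-apart.*

*Proof.* Fix $F\in B^\circ$. Put $S=\ell[\operatorname{dom}\sigma]\subseteq T$ and
$$\pi(t)=w(t)\prod_{s\in S}(t-s).$$
The zero set of $\pi$ is exactly $S$. By (A2), the map $a\mapsto F+\pi a$ is continuous from $V^\kappa$ to $\mathcal A_\sigma$. Choose an open neighborhood $U$ of $0$ that it maps into $B^\circ$.

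(a) Assume $d\notin\operatorname{dom}\sigma$. Then $\pi(\ell(d))\ne0$, because $\ell$ is injective on $D$. As $a$ ranges over $U$, the point
$$h_{F+\pi a}(d)=h_F(d)+\pi(\ell(d))a$$
ranges over a nonempty open set. Choose $a\in U$ so that this point is some $e\in D'$. Apply (2) to $F+\pi a$ and $\sigma'=\sigma\cup\{(d,e)\}$.

(b) Assume $e\notin\operatorname{ran}\sigma$, and let $x=h_F^{-1}(e)$. If $\ell(x)=\ell(d)$ for some $d\in\operatorname{dom}\sigma$, then (1) gives $\ell(e)=\ell(\sigma(d))$, contrary to injectivity on $D'$. Hence $\pi(\ell(x))\ne0$. The map
$$a(y)=\frac{e-h_F(y)}{\pi(\ell(y))}$$
is therefore continuous near $x$, and $a(x)=0$. Choose $d\in D$ with $\pi(\ell(d))\ne0$ and $a(d)\in U$. Then $d\notin\operatorname{dom}\sigma$ and $h_{F+\pi a(d)}(d)=e$. Apply (2) as in (a).

(c) The space $\bigcap_{i<n}\ker\varphi_i$ is infinite-dimensional. Choose $v_{\xi,r}\in V$, for $\xi\in\Xi$ and $r<n$, whose images under $q$ are linearly independent and lie in that space. Put
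$$R_\xi(t)=\sum_{r<n}t^rv_{\xi,r}\quad(\xi\in\Xi),\qquad R_\xi=0\quad(\xi\notin\Xi).$$

For any $k\le n$ distinct pairs $(\xi_j,t_j)\in\Xi\times\mathbb K$, the vectors $q(R_{\xi_j}(t_j))$ are linearly independent, by Vandermonde's determinant. There are finitely many choices of $k$ and $(\xi_j)$. For each choice, the bounds on $|t_j|$ and $|t_i-t_j|$ in the definition of a test define a compact subset of $\mathbb K^k$. Hence there is $c>0$ such that, for the pairs $(\xi_j,t_j)$ of any $(n,\Xi)$-test and all scalars $a_j$,
$$\Bigl\|\sum_j a_j\,q(R_{\xi_j}(t_j))\Bigr\|\ge c\sum_j|a_j|.\tag{3}$$

If $Z\in\mathcal A$ vanishes on $S$, then (A1) gives $\|Z(t)\|\le\|Z\|\min\{1,\operatorname{dist}(t,S)\}$, where $\operatorname{dist}(t,\varnothing)=\infty$. The polynomial $\prod_{s\in S}(t-s)$ has simple zeros, and $|w|$ is bounded away from zero on $|t|\le n$. So there is $C>0$, independent of $Z$, such that
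$$\|Z(t)\|\le C\,\|Z\|\,|\pi(t)|\qquad(|t|\le n).\tag{4}$$

Choose a scalar $\delta\ne0$ so small that $F+\delta\pi R\in B^\circ$. Then choose $\varepsilon>0$ with
$$2\varepsilon C(n+1)\le c|\delta|.$$
Use (2), with $\sigma'=\sigma$, to form boxes around $F$ and $F+\delta\pi R$. If $F'$ belongs to the first and $F''$ to the second, then
$$F''-F'=\delta\pi R+Z,$$
where each $Z_\xi$ vanishes on $S$, and $\|Z_\xi\|\le2\varepsilon$ for $\xi\in\Xi$.

Let $\Lambda$ be an $(n,\Xi)$-test. Put $y=\Lambda(F''-F')$ and $M=\sum_j|b_j|\,|\pi(t_j)|$. We have $M>0$, since no $t_j$ belongs to $T$. By (3) and (4),
$$\|\Lambda(\delta\pi R)\|\ge c|\delta|M,\qquad\|\Lambda(Z)\|\le2\varepsilon CM.$$
Thus $\|y\|\ge2\varepsilon CMn>0$. For $i<n$, the functional $\varphi_i$ annihilates $\Lambda(\delta\pi R)$, so
$$|\varphi_i(y)|\le2\varepsilon CM\le\|y\|/n.\qquad∎$$

*Proof of Proposition 6.* Let $\mathbb P$ consist of all triples
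$$P=\bigl(m,\ \Xi,\ (\sigma_s,B_s)_{s\in2^m}\bigr),$$
where $m\ge1$, the set $\Xi\subseteq\kappa$ is finite, and each $(\sigma_s,B_s)$ is a box. Declare $P'\le P$ if

1. $m'\ge m$ and $\Xi'\supseteq\Xi$;
2. for each $s\in2^{m'}$, the box of $P'$ at $s$ refines the box of $P$ at $s{\restriction}m$;
3. for distinct $s,s'\in2^{m'}$ with $s{\restriction}m=s'{\restriction}m$, the boxes of $P'$ at $s$ and $s'$ are $(m,\Xi)$-apart.

To check transitivity, let $P''\le P'\le P$, and let distinct $s,s'\in2^{m''}$ agree below $m$. If they agree below $m'$, their boxes are $(m',\Xi')$-apart. Otherwise their boxes refine two $(m,\Xi)$-apart boxes of $P'$. In both cases they are $(m,\Xi)$-apart.

The poset is $\sigma$-centered. Indeed, fix a countable dense subset of each $\mathcal A_\sigma$. Label a condition by $m$, the sequence $(\sigma_s)$, and a choice of a point of the corresponding dense set in each $B_s^\circ$. There are countably many labels. Finitely many conditions with the same label have a common extension, obtained by taking the union of their sets $\Xi$ and intersecting their sets $B_s$ for each $s$.

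Each of the following requirements defines a dense subset of $\mathbb P$:

- $\xi\in\Xi$, for a given $\xi<\kappa$;
- $m\ge n$, for a given $n$, by repeated use of Lemma 7(c);
- $d\in\operatorname{dom}\sigma_s$ for all $s$, for a given $d\in D$, by Lemma 7(a);
- $e\in\operatorname{ran}\sigma_s$ for all $s$, for a given $e\in D'$, by Lemma 7(b);
- the $\xi$-th factor of every $B_s$ has diameter at most $1/n$, for given $\xi$ and $n$, by (2).

There are $\max(\kappa,\omega)<\mathfrak p$ requirements. Bell's theorem [B] states that any family of fewer than $\mathfrak p$ dense subsets of a $\sigma$-centered poset is met by a filter. Let $\mathcal G$ be such a filter.

Fix $z\in2^\omega$. The sets $B_{z\restriction m}$ from conditions in $\mathcal G$ form a downward directed family. In each coordinate, their factors are nonempty closed sets of arbitrarily small diameter. Since $\mathcal A$ is complete, the family has exactly one common point $F^z$. We have $\|F^z_0\|\le1/2$, and the third and fourth requirements give $h_{F^z}[D]=D'$. So $F^z$ is a solution.

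Finally, given $n$ and $\Xi$, take $P\in\mathcal G$ with $m_P\ge n$ and $\Xi_P\supseteq\Xi$. Suppose that $z\ne z'$ agree below $m_P$. Choose $P'\le P$ in $\mathcal G$ with $z{\restriction}m_{P'}\ne z'{\restriction}m_{P'}$. By clause 3, $F^z$ and $F^{z'}$ are $(m_P,\Xi_P)$-apart, hence $(n,\Xi)$-apart. ∎

## 5. Proof of Theorem 1

**Proposition 8.** *Let $\mathcal C$ be a family of fewer than $\mathfrak c$ analytic maps $\mathbb K\to V$, and put*
$$L=\operatorname{span}\{q(\gamma(s)):\gamma\in\mathcal C,\ s\in\mathbb K\}.$$
*Every task has a solution such that the images under $q$ of its free values form a linearly independent family modulo $L$.*

*Proof.* Let the task be $(\kappa,D,D')$, and take the solutions $F^z$ from Proposition 6. Call $z$ *bad* if $F^z$ is not as required. For each bad $z$, choose a relation
$$\sum_{j=1}^k b_j\,q(F^z_{\xi_j}(t_j))=\sum_{i=1}^r c_i\,q(\gamma_i(s_i)).\tag{5}$$
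Here $k\ge1$, all $b_j\ne0$, all $t_j\notin\ell[D]$, the pairs $(\xi_j,t_j)$ are distinct, and $\gamma_i\in\mathcal C$. Put $\Xi=\{\xi_1,\dots,\xi_k\}$. Choose $n$ so large that the left side is an $(n,\Xi)$-test applied to $F^z$. Define the *type* of $z$ to be
$$(n;\ \xi_1,\dots,\xi_k;\ \gamma_1,\dots,\gamma_r),$$
and collect the scalars in (5) into $\theta(z)=(b,t,c,s)\in\mathbb K^{2k+2r}$.

There are at most $\max(\kappa,|\mathcal C|,\omega)<\mathfrak c$ types. It therefore suffices to show that each type occurs for only countably many $z$.

Suppose that some type occurs uncountably often. The corresponding pairs $(z,\theta(z))$ form an uncountable separable metric space, which has a non-isolated point. Thus there are $z$ and $z_\nu\ne z$, all of this type, with $z_\nu\to z$ and $\theta(z_\nu)\to\theta(z)$. For this fixed $z$, define an analytic map $\Phi:\mathbb K^{2k+2r}\to Y$ by
$$\Phi(b,t,c,s)=\sum_{j=1}^k b_j\,q(F^z_{\xi_j}(t_j))-\sum_{i=1}^r c_i\,q(\gamma_i(s_i)).$$

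Let $\Lambda_\nu$ be the $(n,\Xi)$-test chosen for $z_\nu$. Relation (5) for $z_\nu$ gives
$$y_\nu:=\Phi(\theta(z_\nu))=\Lambda_\nu(F^z-F^{z_\nu}).$$
For every $N\ge n$, each $\Lambda_\nu$ is an $(N,\Xi)$-test, and $F^z$ and $F^{z_\nu}$ are $(N,\Xi)$-apart for all large $\nu$. Hence $y_\nu\ne0$ for all large $\nu$, and $|\varphi_i(y_\nu)|/\|y_\nu\|\to0$ for every $i$. This contradicts Lemma 3. ∎

We now construct $H$. The preimage under $q$ of a finite-dimensional subspace of $Y$ is closed and nowhere dense. So we can recursively choose a dense sequence $(u_n)$ in $V$ such that $(q(u_n))$ is linearly independent.

We use the standard facts that $\mathfrak p\le\mathfrak c$, that $\mathfrak p$ is regular, and that $2^\kappa=\mathfrak c$ for infinite $\kappa<\mathfrak p$ [K, Chapter III]. In particular, there are at most $\mathfrak c$ tasks. List them as $(\kappa_\alpha,D_\alpha,D'_\alpha)$ in a sequence of length at most $\mathfrak c$.

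We choose a solution $F^{(\alpha)}$ of each task by recursion. At stage $\alpha$, let $\mathcal C_\alpha$ consist of the constant maps with values $u_n$ and all curves $F^{(\beta)}_\xi$ with $\beta<\alpha$ and $\xi<\kappa_\beta$. Then $|\mathcal C_\alpha|<\mathfrak c$. If $\mathfrak p<\mathfrak c$, this follows from $|\mathcal C_\alpha|\le\max(|\alpha|,\mathfrak p)$. If $\mathfrak p=\mathfrak c$, it follows from regularity. Choose $F^{(\alpha)}$ by applying Proposition 8 to $\mathcal C_\alpha$.

Consider the family consisting of all $u_n$ and all free values of all $F^{(\alpha)}$. Its image under $q$ is a linearly independent family. Indeed, a nontrivial relation cannot involve only the $u_n$, and any other would contradict the choice made at the largest stage involved.

Extend this image to a Hamel basis of $Y$, and add to our family one preimage of each new basis vector. Let $H$ be the linear span of the resulting family. Then $q$ maps $H$ bijectively onto $Y$, so $V=H\oplus V_0$. The space $H$ is dense and contains the free values of a solution of every task. Proposition 5 completes the proof of Theorem 1. ∎

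## 6. Proof of Corollary 2

A proper dense subgroup of $V$ is not Polish. Otherwise it would be a dense $G_\delta$ set disjoint from one of its translates, contradicting Baire's theorem.

**(1)** Apply Theorem 1 with $\dim V_0=1$.

**(2)** Take $\mathbb K=\mathbb Q_2$, $V=c_0(\omega,\mathbb Q_2)$ and $\dim V_0=1$. Then $H$ is CDH and not Polish. It is zero-dimensional because it is ultrametric. It contains a line, and hence a copy of the Cantor set $\mathbb Z_2$. Every homogeneous CDH space containing a Cantor set is Baire [DKM, Theorem 3.1].

**(3)** Given a separable normed space $N$, let $V_0$ be its completion and put $V=V_0\oplus_2\ell_2$. By Theorem 1, $H+N$ is CDH. Its subspace $N=(H+N)\cap V_0$ is closed.

**(4)** Take $V=\ell_2\oplus_2\ell_2\cong\ell_2$, with $V_0$ the first summand. List all monomials in the coordinates of $[0,1]^\omega$, including $1$, as $(M_n)$. The map
$$J(x)=(2^{-n}M_n(x))_n$$
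embeds $[0,1]^\omega$ into $V_0$. Its compact range $K$ is linearly independent, since polynomials interpolate arbitrary values on finite sets.

For $X\subseteq[0,1]^\omega$, the dense linear subspace $E_X=H+\operatorname{span}J[X]$ is CDH, and $E_X\cap K=J[X]$. So $X$ embeds as a closed subset of $E_X$. Every separable metrizable space is homeomorphic to such an $X$.

**(5)** The $2^{\mathfrak c}$ spaces $E_X$ are distinct. A separable space admits at most $\mathfrak c$ continuous maps into $V$, so each homeomorphism class contains at most $\mathfrak c$ of them. ∎
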